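# Short lists with low metric distortion: a proof by exponential weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia and Peng proved that a uniform draw from a deterministically chosen list of $K$ candidates can achieve metric distortion $5/2+O(K^{-1/3})$. We give a short, self-contained proof of the stronger bound $2e-3+7.3/\sqrt K$ for every $K\ge1$, where $2e-3<2.437$. The list is sampled from a single stable lottery with exponential rank weights. With these weights, the distortion analysis reduces to the triangle inequality and the convexity of $\alpha/(e^\alpha-1)$.

## 1. Introduction

A *profile* consists of a finite set $V$ of voters, a finite set $C$ of candidates, and a strict ranking $\succ_v$ of $C$ for each voter $v$. A pseudometric $d$ on $V\cup C$ is *consistent* with the profile if $a\succ_v c$ implies $d(v,a)\le d(v,c)$. Write $\mathbb E_v$ for the average over voters, and put

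$$\mathrm{SC}(c)=\mathbb E_v\,d(v,c),\qquad \mathrm{OPT}=\min_{c}\mathrm{SC}(c).$$

A *lottery* is a probability distribution $q$ on $C$, and its cost is $\mathrm{SC}(q)=\mathbb E_{c\sim q}\mathrm{SC}(c)$. Its *distortion* is the least $\rho\ge1$ such that $\mathrm{SC}(q)\le\rho\,\mathrm{OPT}$ for every consistent $d$, or $\infty$ if there is none.

A *$K$-list* is the uniform lottery on a multiset of $K$ candidates. A *$K$-list rule* deterministically assigns a $K$-list to each profile. Its distortion is the supremum over all profiles.

### Previous results

The optimal deterministic distortion is $3$ [1, 10]. For unrestricted lotteries, Charikar, Ramakrishnan, Wang and Wu obtained $2.753$ [6]. Frank [9] and Ye [18] improved this to $5/2$. Using generalized stable lotteries, Shah [17] then reached about $2.136$, and Cai, Frank, Hastings, Ramakrishnan, Wang and Ye [2] reached $2.1248$. The best known lower bound is $2.1126$ [5].

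Cai, Gao, Ramakrishnan and Wang [3] introduced list rules and showed that some constant $K$ beats $3$. Seddighin and Seddighin [16] showed that two candidates with possibly unequal probabilities beat $3$ by a very small constant. The best explicit bounds I know for list rules are the following.

**Theorem JP** (Jia and Peng [13, Theorems 1.1–1.3]).

* **(A)** For every $K\ge802$, some $K$-list rule has distortion at most
$$\frac52+3\Big(\frac{\pi}{8K}\Big)^{1/3}+2\sqrt{\frac{\pi}{8K}}.$$
* **(B)** Let $\varepsilon>0$ and $\bar\varepsilon=\min\{\varepsilon,1/5\}$. If $K\ge\frac{27\pi}{8\bar\varepsilon^3}\big(1+\sqrt{\bar\varepsilon/3}\big)^2$, some $K$-list rule has distortion at most $5/2+\varepsilon$. For fixed $K$, it runs in polynomial time.
* **(C)** Some $164$-list rule has distortion strictly below $3$.

### What is new

Let

$$\Gamma=\frac{2(e-1)^2}{e-2}<8.221,\qquad \beta_K=\frac{\sqrt{\pi(K+1/2)}-1}{2K}\le\sqrt{\frac{\pi}{4K}}.$$

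**Theorem 1.** For every $K\ge1$, there is a $K$-list rule with distortion at most

$$2e-3+\Gamma\beta_K\ \le\ 2e-3+\frac{7.3}{\sqrt K}.$$

For fixed $K$, it runs in polynomial time.

This implies all three parts of Theorem JP (Section 3), with a smaller limit and faster convergence. It also shows that one fixed list size, such as $K=14000$, gives distortion below $5/2$. Whether any fixed size attains $5/2$ was left open in [13].

The main contribution is the proof. The argument in [13] runs a continuous veto process, deletes the candidates eliminated early, mixes the remainder with a maximal lottery, samples, and balances the deletion loss against the sampling loss. It imports:

* the biased-metric characterization of distortion;
* a cut inequality for maximal lotteries;
* a distortion bound for each candidate in a maximal lottery;
* the sharp Dvoretzky–Kiefer–Wolfowitz inequality;
* for (C), Smirnov's formula, evaluated as a large exact sum.

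The proof below uses none of these, and it has no mixture, truncation or parameter to balance. Its outside tools are the minimax theorem, the reflection principle and Wallis's product, with linear programming for the running time.

**Credit.** The lottery comes from a known family. Stable lotteries originate in [8]. The rank line and the minimax argument with convex rank weights are from [4]; see also [7]. Our lottery is Shah's random-size stable lottery [17] with a Poisson(1) size conditioned to be positive. Both [2] and [17] exploit the equilibrium equalities on the support, as we do, and [17] applies them to level sets. The sampling step follows [13], which builds on [3].

The analyses in [2, 17] give better constants for unrestricted lotteries, but they use biased metrics and specially constructed potential functions, with computer verification for the best constants. What is new here, to my knowledge, is that the weight $e^u$ makes this machinery unnecessary (Lemma 3). The same equilibrium also bounds the support in a few lines (Lemma 4), so the lottery can be sampled as it is.

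## 2. Proof of Theorem 1

Fix a profile.

### The lottery

Given a lottery $p$, each voter $v$ lays the candidates along $[0,1)$ from her worst to her best, giving candidate $c$ an interval of length $p(c)$. This interval starts at

$$b_v(c)=p\{a:c\succ_v a\}.$$

Let $c_v(u)$ be the candidate at position $u$. For each voter, $c_v(u)$ has law $p$ when $u$ is uniform. Define the *score* of any candidate $c$ by

$$S_p(c)=\mathbb E_v\int_0^1 e^{\,b_v(c)+\theta p(c)}\,\mathrm d\theta .$$

Then $p(c)S_p(c)$ is the integral of $e^u$ over the interval of $c$, averaged over voters. In particular, for every $p$,

$$\sum_c p(c)S_p(c)=e-1. \tag{1}$$

**Lemma 2.** There is a lottery $p$ with $S_p(c)\le e-1$ for every $c$, and with equality whenever $p(c)>0$.

*Proof.* Each $S_p(c)$ is an average of exponentials of linear functions of $p$, so it is continuous and convex in $p$. The minimax theorem for convex–linear functions on a product of simplices gives

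$$\min_p\max_q\sum_c q(c)S_p(c)=\max_q\min_p\sum_c q(c)S_p(c)\le e-1,$$

where the inequality follows by taking $p=q$ and using (1). A minimizer $p$ on the left therefore has every score at most $e-1$. By (1), equality holds on its support. ∎

Fix this $p$. Equality on the support means that, for every $f:C\to\mathbb R$,

$$\mathbb E_v\int_0^1 e^u f(c_v(u))\,\mathrm du=(e-1)\,\mathbb E_{c\sim p}f(c). \tag{2}$$

### Its cost

Given a consistent metric $d$ and an optimal candidate $o$, define

$$x(c)=d(c,o),\qquad r_v(c)=\max\{d(v,c)-d(v,o),\,0\}.$$

Call $r_v(c)$ the *regret* of $v$ for $c$. It is weakly smaller for candidates that $v$ ranks higher, and $r_v(o)=0$. The triangle inequality gives

$$r_v(c)\le x(c)\le r_v(c)+2d(v,o). \tag{3}$$

For any lottery $q$, let $R(q)=\mathbb E_v\mathbb E_{c\sim q}\,r_v(c)$. Then $\mathrm{SC}(q)\le\mathrm{OPT}+R(q)$.

**Lemma 3.** $R(p)\le2(e-2)\,\mathrm{OPT}$.

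*Proof.* Put

$$M=\mathbb E_{c\sim p}\,x(c),\qquad W=\mathbb E_v\int_0^1e^u\,r_v(c_v(u))\,\mathrm du.$$

The weight $e^u-1$ is nonnegative on $[0,1]$ and has integral $e-2$. So (2) and the upper bound in (3) give

$$(e-2)M=\mathbb E_v\int_0^1(e^u-1)\,x(c_v(u))\,\mathrm du\ \le\ W-R(p)+2(e-2)\,\mathrm{OPT}.$$

It remains to show that $W\le(e-2)M$.

Fix $t\ge0$. The candidates with $r_v(c)>t$ fill an initial segment $[0,z_v)$ of the line of voter $v$. Let $\alpha=p\{c:x(c)\le t\}$. We claim that

$$\mathbb E_v\,[e^{z_v}-1]\le(e-2)(1-\alpha). \tag{4}$$

This suffices. Since $e^{z_v}-1=\int_0^{z_v}e^u\,\mathrm du$, the left side integrates over $t\ge0$ to $W$. The right side integrates to $(e-2)M$.

*Case $\alpha=0$.* Voter $v$ ranks every candidate of positive regret below $o$, so $z_v\le b_v(o)$. Hence $\mathbb E_v\,e^{z_v}\le S_p(o)\le e-1$, which is (4).

*Case $\alpha>0$.* By (3), the candidates with $x(c)\le t$ have regret at most $t$. They therefore fill a subset of $[z_v,1)$ of length $\alpha$. Apply (2) to their indicator function. Since $e^u$ is increasing,

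$$(e-1)\alpha\ \ge\ \mathbb E_v\int_{z_v}^{z_v+\alpha}e^u\,\mathrm du=(e^\alpha-1)\,\mathbb E_v\,e^{z_v}.$$

The function $h(\alpha)=\alpha/(e^\alpha-1)$, with $h(0)=1$, is convex on $[0,1]$. Indeed, $h''(\alpha)$ equals $e^\alpha(e^\alpha-1)^{-3}$ times

$$(\alpha-2)e^\alpha+\alpha+2=\sum_{k\ge3}\frac{(k-2)\alpha^k}{k!}\ge0.$$

Bounding $h$ by its chord gives

$$\mathbb E_v\,e^{z_v}\le(e-1)h(\alpha)\le(e-1)(1-\alpha)+\alpha,$$

which is (4). ∎

### Its support

**Lemma 4.** If $p(c)>0$, then $x(c)\le\Gamma\cdot\mathrm{OPT}$.

*Proof.* Let $y_v=b_v(c)+p(c)$ be the right endpoint of the interval of $c$. By Lemma 2 and the convexity of the exponential,

$$e-1=S_p(c)\le\mathbb E_v\,e^{y_v}\le1+(e-1)\,\mathbb E_v\,y_v.$$

Thus $\mathbb E_v\,y_v\ge(e-2)/(e-1)$.

For $u<y_v$, voter $v$ weakly prefers $c$ to $c_v(u)$, so (3) gives $x(c)\le r_v(c_v(u))+2d(v,o)$. Integrate over $[0,y_v)$, average over voters, and use Lemma 3:

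$$\frac{e-2}{e-1}\,x(c)\le R(p)+2\,\mathrm{OPT}\le2(e-1)\,\mathrm{OPT}.\qquad∎$$

### Sampling a list

Let $U_1,\dots,U_K$ be independent and uniform on $[0,1)$. Let $F(z)$ be the fraction of them below $z$, and put

$$\kappa_K=\mathbb E\sup_{0\le z\le1}\big(F(z)-z\big).$$

**Lemma 5.** For any lottery $p$, there is a $K$-list $q$ with entries in its support such that, for every consistent metric and optimal candidate,

$$R(q)\le R(p)+\kappa_K\,T,\qquad\text{where } T=\max_{c:\,p(c)>0}x(c).$$

*Proof.* Let $q$ be the list of $K$ independent draws from $p$. Let $\Delta_v$ be the maximum of $q(B)-p(B)$ over the bottom segments $B$ of the ranking of $v$, including the empty segment.

For a fixed $v$, the draws have the same joint law as $c_v(U_1),\dots,c_v(U_K)$, and a bottom segment $B$ fills $[0,p(B))$. So $\Delta_v$ has expectation at most $\kappa_K$. Some outcome $q$ therefore satisfies $\mathbb E_v\Delta_v\le\kappa_K$. This choice does not involve the metric.

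Now take any consistent metric. Each set $\{r_v>t\}$ is a bottom segment for $v$. By (3), $0\le r_v\le T$ on the support of $p$, which contains that of $q$. Hence

$$R(q)-R(p)=\mathbb E_v\int_0^T\big(q\{r_v>t\}-p\{r_v>t\}\big)\,\mathrm dt\le T\,\mathbb E_v\Delta_v\le\kappa_KT.\qquad∎$$

The last estimate is classical. Its path count is due to Gnedenko and Korolyuk [11].

**Lemma 6.** $\kappa_K\le\beta_K$.

*Proof.* Let $G$ be an independent copy of $F$. Since $\mathbb E\,G(z)=z$, Jensen's inequality gives $\kappa_K\le\mathbb E\sup_z(F(z)-G(z))$.

As $z$ increases, $K(F-G)$ traces a uniformly random path with $K$ up-steps and $K$ down-steps. By reflection, $\binom{2K}{K+j}$ of these paths reach height $j\ge1$. Therefore

$$\kappa_K\le\frac1K\sum_{j=1}^K\frac{\binom{2K}{K+j}}{\binom{2K}{K}}=\frac1{2K}\left(\frac{4^K}{\binom{2K}{K}}-1\right).$$

Wallis's product gives $4^K/\binom{2K}{K}\le\sqrt{\pi(K+1/2)}$. ∎

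### Conclusion

Apply Lemma 5 to the lottery of Lemma 2. By Lemmas 3 and 4, the resulting $K$-list satisfies

$$\mathrm{SC}(q)\le\mathrm{OPT}+R(q)\le(2e-3+\Gamma\kappa_K)\,\mathrm{OPT} \tag{5}$$

for every consistent metric. Lemma 6 gives the bound in Theorem 1.

Let the rule output the lexicographically first $K$-list of minimum distortion. There are at most $|C|^K$ lists. As in [12], the distortion of a list $q$ is the largest value of $|C|$ linear programs of polynomial size: for each candidate $a$, maximize $\mathrm{SC}(q)$ over consistent pseudometrics with $\mathrm{SC}(a)\le1$. An unbounded program has value $\infty$. Thus the rule is deterministic, runs in polynomial time for fixed $K$, and never needs to compute $p$. This proves Theorem 1. ∎

## 3. Deduction of Theorem JP

Put $\delta=\sqrt{\pi/(8K)}$. Since $\beta_K\le\sqrt2\,\delta$ and $\sqrt2\,\Gamma<12$, the rule of Theorem 1 has distortion at most $5/2+12\delta$.

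**(A)** If $K\ge802$, then $\delta\le0.027$, so $\delta^{1/3}\le0.3$. Hence $12\delta\le3\delta^{2/3}+2\delta$, which is the required bound.

**(B)** Let $\tau=\sqrt{\bar\varepsilon/3}$, so $\tau<1/3$. The hypothesis on $K$ says that $\delta\le\tau^3/(1+\tau)$. Hence

$$12\delta\le\bar\varepsilon\cdot\frac{4\tau}{1+\tau}\le\varepsilon.$$

**(C)** We have $\beta_{164}<21.8/328<1/15$. The distortion is therefore less than $2.437+8.221/15<2.99$. ∎

## 4. Remarks

Nothing in this section is needed above.

**Sharper constants.** The one-sided Dvoretzky–Kiefer–Wolfowitz–Massart inequality [14, 15] states that $\Pr[\sup_z(F(z)-z)>s]\le e^{-2Ks^2}$ for all $s>0$. Integrating gives $\kappa_K\le\sqrt{\pi/(8K)}$. With this in place of Lemma 6, inequality (5) gives distortion below $3$ for $K\ge84$, and below $5/2$ for $K\ge6600$.

**The general compression theorem.** Jia and Peng also prove the following. If a lottery $p$ has distortion at most $\rho$, and each candidate in its support has distortion at most $H$, then some $K$-list from its support has distortion at most $\rho+(H+1)\kappa_K$. This too follows from Lemma 5 without biased metrics.

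First, averaging the triangle inequality gives $x(c)\le\mathrm{SC}(c)+\mathrm{OPT}$, so $T\le(H+1)\,\mathrm{OPT}$. Next, set $d'(v,c)=\max\{d(v,c),d(v,o)\}$. For all voters $v,w$ and candidates $a,c$,

$$d'(v,c)\le d'(v,a)+d'(w,a)+d'(w,c),$$

because the right side is at least both $d(v,c)$ and $d(v,o)$. Shortest paths therefore extend $d'$ to a consistent pseudometric. In it, $o$ is still optimal with cost $\mathrm{OPT}$, and $p$ costs $\mathrm{OPT}+R(p)$. Hence $\mathrm{OPT}+R(p)\le\rho\,\mathrm{OPT}$, and Lemma 5 completes the proof.
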